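\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator*{\Avg}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bh}{\mathbf{h}}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
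\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{Hilbert irreducibility with a power saving for abelian varieties of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an abelian variety over a finitely generated field $k$ of characteristic zero. Corvaja, Demeio, Javanpeykar, Lombardo and Zannier showed that a Zariski-dense subgroup $\Omega\subset A(k)$ contains a finite index coset that avoids the rational points of a given ramified cover. We prove that almost all points of $\Omega$ avoid them, with an explicit power saving in the number of exceptions, as soon as the rank of $\Omega$ in every non-zero quotient of $A$ exceeds twice the dimension of that quotient. The same bound holds for the reducible fibres of a cover without \'etale subcovers. The Mordell--Weil group satisfies the rank condition after a finite extension that depends only on $A$, and the saving can then be made an arbitrarily large power of the height. These results come from a Chebotarev theorem and a sieve for the reductions of $\Omega$ modulo primes.
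\end{abstract}

\section{Introduction}

Let $A$ be a non-zero abelian variety over a finitely generated field $k$ of characteristic zero, and let $\Omega\subset A(k)$ be a Zariski-dense subgroup. A \emph{cover} of $A$ is a finite surjective morphism $\pi:Y\to A$ from a normal integral variety. It is \emph{ramified} if it is not \'etale. This paper is concerned with the proportion of points of $\Omega$ that lift to $Y(k)$.

Building on work of Zannier \cite{Zan}, Corvaja, Demeio, Javanpeykar, Lombardo and Zannier proved a Hilbert irreducibility theorem in this setting \cite[Theorems 1.3 and 1.4]{CDJLZ}. For finitely many ramified covers, they find a finite index coset of $\Omega$ above which no fibre has a rational point. If the covers have no non-trivial \'etale subcovers, they find a coset above which all fibres are integral. Versions of their theorem are now known over other ground fields \cite{BSFP,Jav}; see \cite{FehmJav} for a survey.

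A coset accounts for a positive proportion of $\Omega$, but this proportion may be tiny. On affine space one knows much more: by Cohen's application of the large sieve, Hilbert's theorem holds for almost all integral points, with a power saving \cite{Coh}, \cite[Theorem 3.4.4]{Ser}. On an abelian variety, Lang's conjecture predicts that $\pi(Y(k))$ is not even dense. This is known when Faltings's theorem \cite{Fal} applies to $Y$, and the geometric analogue is due to Xie--Yuan \cite{XY} and Gao \cite{Gao}. For a general ramified cover of a simple abelian surface over a number field, however, we know of no available proof that the points which lift have density zero, whatever the rank (but see Remark \ref{rem:announce}).

We prove an analogue of Cohen's theorem when $\Omega$ has large rank. The relevant measure of the rank is familiar from transcendence theory, where it is called the generalized Dirichlet exponent \cite{MW}.

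\begin{definition}
The \emph{exponent} of a subgroup $\Omega\subset A(k)$ is
\[
\rho(\Omega)=\min_{\phi}\ \frac{\rk\phi(\Omega)}{\dim A'},
\]
where $\phi:A\to A'$ runs over the surjective homomorphisms onto non-zero abelian varieties over $k$.
\end{definition}

Thus $\Omega$ is Zariski-dense if and only if $\rho(\Omega)>0$. If $A$ is simple, then $\rho(\Omega)=\rk\Omega/\dim A$.

Fix a norm on $\Omega\otimes\R$ and let $\Omega(N)$ be the set of points of $\Omega$ of norm at most $N$. It has $\asymp N^r$ elements, where $r=\rk\Omega$. Over a number field one may take the norm to be the square root of a N\'eron--Tate height.

\begin{theorem}\label{thm:points}
Let $A$ be a non-zero abelian variety over a finitely generated field $k$ of characteristic zero, and let $\Omega\subset A(k)$ be a subgroup of rank $r$ and exponent $\rho>2$. Put
\[
\delta=\frac{\rho(\rho-2)}{6\rho+4}.
\]
Let $(\pi_i:Y_i\to A)_{i=1}^n$ be ramified covers, and let $\Sigma$ be the set of $P\in\Omega$ such that some fibre $Y_{i,P}$ has a $k$-point. Then the following hold for every $\eps>0$.
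\begin{enumerate}
\item We have $\#(\Sigma\cap\Omega(N))\ll N^{r-\delta+\eps}$ for $N\geq1$.
\item There is a finite index subgroup of $\Omega$ such that a proportion at least $1-\eps$ of its cosets are disjoint from $\Sigma$.
\end{enumerate}
\end{theorem}

As in \cite{CDJLZ}, one obtains integral fibres once \'etale subcovers are excluded.

\begin{theorem}\label{thm:integral}
Let $k$, $A$ and $\Omega$ be as in Theorem \ref{thm:points}, and let $(\pi_i:Y_i\to A)_{i=1}^n$ be covers, none of which factors through an \'etale cover of $A$ of degree greater than one. Then both conclusions of Theorem \ref{thm:points} hold for the set $\Sigma$ of $P\in\Omega$ such that some fibre $Y_{i,P}$ is not integral.
\end{theorem}

The hypothesis $\rho>2$ does not involve the covers. A single extension of the ground field therefore serves for all covers of a given abelian variety.

\begin{corollary}\label{cor:potential}
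Let $A$ be any non-zero abelian variety over $k$, and let $M>0$. There is a finite extension $k'/k$ with the following property. For every finitely generated extension $L/k'$ and every ramified cover $\pi:Y\to A_L$, the proportion of the points of $A(L)$ of norm at most $N$ that lie in $\pi(Y(L))$ is $O(N^{-M})$. If $\pi$ has no non-trivial \'etale subcover, the same bound holds for the proportion of points with non-integral fibre.
\end{corollary}

\begin{remark}[Scope of the results]
The saving $\delta$ is asymptotic to $\rho/6$, and no saving that depends only on $\rho$ can exceed $\rho$ in general. Indeed, let $C\to E$ be a ramified cover of an elliptic curve with $C(k)\neq\emptyset$, and take $A=E\times E$, $\Omega=A(k)$ and $Y=C\times E$. Then $\rho=\rk E(k)$, and $\gg N^{r-\rho}$ points of $\Omega(N)$ lift.

One expects a power saving whenever $\rho>0$. We do not prove this. For $0<\rho\leq2$, and in particular for cyclic $\Omega$, we obtain nothing beyond \cite{CDJLZ}. At $\rho=2$, our lower bound for the order of $\Omega$ modulo a prime $v$ drops to the square root of $\#A(\F_v)$, where the character sum estimates become trivial.
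\end{remark}

Over a number field, the theorems follow from a statement about reductions modulo primes. By a \emph{$G$-cover} we mean a geometrically integral Galois cover with group $G$. Let $v$ be a place of good reduction, with residue field of order $q_v$. A point $P$ whose reduction lies outside the branch locus has a Frobenius conjugacy class $\Fr_v(P)\subset G$, which depends only on that reduction. We write $\Omega_v$ for the image of $\Omega$ in $A(\F_v)$.

\begin{theorem}\label{thm:local}
Let $A$ be a non-zero abelian variety over a number field $K$, let $\Omega\subset A(K)$ have exponent $\rho>2$, and put $\gamma=(\rho-2)/(\rho+2)$. Let $X\to A$ be a $G$-cover with no non-trivial \'etale subcover, let $\cC\subset G$ be a conjugacy class, and let $\eps>0$.
\begin{enumerate}
\item Suppose that all abelian subvarieties of $A_{\overline K}$ are defined over $K$. Then, for $v$ in a set of places of density one,
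\[
\frac{\#\{a\in\Omega_v:\Fr_v(a)=\cC\}}{\#\Omega_v}=\frac{\#\cC}{\#G}+O\big(q_v^{-\gamma/2+\eps}\big).
\]
\item Let $E(\cC,x)$ be the set of $P\in\Omega$ for which there is no place $v$ with $q_v\leq x$ and $\Fr_v(P)=\cC$. Then $E(\cC,x)$ has density $O(x^{-\gamma/4+\eps})$ in $\Omega$.
\end{enumerate}
\end{theorem}

The application to the inverse Galois problem in \cite[Remark 1.5]{CDJLZ} also becomes quantitative.

\begin{corollary}\label{cor:fields}
Let $k$, $A$ and $\Omega$ be as in Theorem \ref{thm:points}, and let $X\to A$ be a $G$-cover with $G\neq1$ and no non-trivial \'etale subcover. For $\eps>0$ and $N$ large, the fibres above $\Omega(N)$ include $\gg N^{\delta-\eps}$ distinct Galois extensions of $k$ with group $G$.
\end{corollary}

\begin{remark}[The Bombieri--Lang conjecture]\label{rem:announce}
As reported in \cite[\S1.4]{Tur}, Alp\"oge announced in December 2026 that he and a colleague have proved the conjectures of Vojta and Bombieri--Lang; the accompanying archive gives statements without proofs. Together with \cite{Fal}, the Bombieri--Lang conjecture gives the bound $O(N^{r-\rho})$ in Theorem \ref{thm:points}, for every dense $\Omega$ over a number field. We make no use of the announcement. Theorem \ref{thm:local} concerns the behaviour of $\Omega$ at small primes, and we see no way of deducing it from the non-density of rational points.
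\end{remark}

We now describe the proof, which does not use the Kummer theory on which \cite{CDJLZ} rests. It has three steps. Write $g=\dim A$.

First, we show that $\#\Omega_v\geq q_v^{g\rho/(\rho+2)-\eps}$ for almost all $v$. For elliptic curves this follows from a counting argument of Matthews \cite{Mat} and Gupta--Murty \cite{GM}. That argument never gives more than $q_v$, whereas we need more than $q_v^{g/2}$. We replace it by an interpolation determinant, in the spirit of the $p$-adic determinant method of Heath-Brown \cite{HB02}. The zero estimates of Masser--W\"ustholz \cite{MW} and Philippon \cite{Phi} show that the determinant does not vanish.

Second, we bound sums of Frobenius traces over $\Omega_v$ by expanding them in the characters of $A(\F_v)$, as Kohel and Shparlinski \cite{KS} did on elliptic curves. In higher dimension the required cancellation comes from generic vanishing, an idea developed by Forey, Fres\'an and Kowalski \cite{FFK}. We need to control the exceptional characters uniformly in $v$, and we do so by lifting to characteristic zero and applying a theorem of Schnell \cite{Sch}.

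Third, we compare different primes. The Chinese remainder theorem is not available, since $\Omega_v$ and $\Omega_w$ may have a large common quotient. Instead we use Heath-Brown's $q$-analogue of van der Corput's method inside a second moment sieve; a similar combination is applied to cyclic covers of projective space in \cite{HBP}. For an earlier sieve on the Mordell--Weil group of an elliptic curve, see \cite{Kow}.

\subsection*{Outline of paper}
Section \ref{sec:prelim} contains basic facts about the exponent and about Galois covers. The three steps above occupy Sections \ref{sec:size}, \ref{sec:sums} and \ref{sec:sieve}, and the last of these ends with the proof of Theorem \ref{thm:local}. In Section \ref{sec:main} we pass to finitely generated fields and deduce the remaining results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The letter $k$ denotes a finitely generated field of characteristic zero, so that $A(k)$ is finitely generated, and $K$ denotes a number field. All places are finite. We write $g=\dim A$, and $\Avg$ for the average over a finite set. Implied constants may depend on $\eps$ and on the fixed data (the field, $A$, $\Omega$, the norm, the covers and sheaves). They never depend on $N$, $x$, the places, or the base points $P_0$ and $a$ used below.

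A subset of $\Omega$ is \emph{periodic} if it is a union of cosets of a finite index subgroup. Its \emph{density} is the proportion of cosets that it contains.

For an integer $N\geq1$, let $I_N=\{-N,\dots,N\}^r\subset\Z^r$. A \emph{box} is a product of $r$ intervals of integers. For every homomorphism $\phi$ from $\Z^r$ to an abelian group,
\begin{equation}\label{eq:box}
\#\phi(I_N)\cdot\#(I_{2N}\cap\ker\phi)\leq\#I_{3N}\ll N^r.
\end{equation}
Indeed, choose a preimage in $I_N$ of each element of $\phi(I_N)$. The sums of these preimages with the elements of $I_{2N}\cap\ker\phi$ are distinct and lie in $I_{3N}$.

\subsection{The exponent}
The exponent is clearly unchanged on passing to a finite index subgroup.

\begin{lemma}\label{lem:rho}
Let $\Omega\subset A(k)$ be a subgroup.
\begin{enumerate}
\item The exponent $\rho(\Omega)$ does not change under algebraic extensions of $k$.
\item If $\phi:A\to A'\neq0$ is a surjective homomorphism, then $\rho(\phi(\Omega))\geq\rho(\Omega)$. Equality holds if $\phi$ is an isogeny.
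\item The exponent is the minimum of $\rk\phi(\Omega)/\dim\phi(A)$ over the non-zero $\phi\in\End_k(A)$.
\item The subgroup $\Omega\times\Omega$ of $A\times A$ has exponent $\rho(\Omega)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ratio attached to a quotient depends only on the identity component $B$ of its kernel, and equals $\rk(\Omega/\Omega\cap B)/\dim(A/B)$. This gives (2), and (3) follows by Poincar\'e reducibility.

For (1), let $B\subsetneq A_{\overline k}$ be an abelian subvariety, and let $B_0$ be the identity component of the intersection of its Galois conjugates. Then $B_0$ is defined over $k$, and $\Omega\cap B_0$ has finite index in $\Omega\cap B$. So the ratio for $B_0$ is at most the ratio for $B$.

For (4), let $\phi:A\times A\to A'$ be surjective and put $A_1=\phi(A\times0)$. Both $A_1$ and $A'/A_1$ are quotients of $A$, so $\rk\phi(\Omega\times\Omega)\geq\rho(\Omega)(\dim A_1+\dim A'/A_1)$. The opposite inequality between the exponents follows from (2).
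\end{proof}

\subsection{Galois covers}
Let $X\to A$ be a $G$-cover. Its branch locus $D$ is the image of the set of geometric points of $X$ with non-trivial stabilizer. Let $G_0$ be the normal subgroup generated by all these stabilizers. For a subgroup $H\subset G$, the cover $X/H\to A$ is \'etale if and only if $H\supset G_0$. Following \cite{CDJLZ}, we call $X$ a \emph{(PB)-cover} if it has no non-trivial \'etale subcover, that is, if $G_0=G$. The pullback of a (PB)-cover by an isogeny is geometrically integral \cite[Lemmas 4.4 and 4.10]{CDJLZ}.

For $P\in A(k)\setminus D$, the fibre $X_P$ is a $G$-torsor. It defines a homomorphism $\operatorname{Gal}(\overline k/k)\to G$ up to conjugacy, whose image is the \emph{decomposition group} of $P$.

Write $\Stab(D)$ for the group of translations that preserve $D$. The next lemma will allow us to assume that it is finite.

\begin{lemma}\label{lem:descent}
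Let $X\to A$ be a (PB) $G$-cover over $\overline k$, let $m=\#G$, and let $X'=[m]^*X$. For every normal subgroup $H\neq G$, there are a quotient $\phi:A\to A_H\neq0$ with connected kernel and a $G/H$-cover $X_H\to A_H$, whose branch locus has finite stabilizer, such that $X'/H\cong\phi^*X_H$ as $G/H$-covers.
\end{lemma}
\begin{proof}
The branch locus $Z$ of $X/H\to A$ is not empty, so $B=\Stab(Z)^0$ is a proper abelian subvariety. Let $\phi:A\to A_H=A/B$ be the projection. Then $Z=\phi^{-1}(Z_1)$ for a closed set $Z_1$ with finite stabilizer.

Put $U=A\setminus[m]^{-1}Z$ and $U_1=A_H\setminus[m]^{-1}Z_1$. The morphism $U\to U_1$ is smooth and proper, and its fibres are translates of $B$. By \cite[X.1.4]{SGA1} there is an exact sequence
\[
\pi_1(a+B)\longrightarrow\pi_1(U)\longrightarrow\pi_1(U_1)\longrightarrow1.
\]
The cover $X'/H$ is given by a surjection $\pi_1(U)\to\pi_1(A\setminus Z)\to G/H$, in which the first map is induced by $[m]$. This first map sends $\pi_1(a+B)$ to $m$-th powers of elements coming from $\pi_1(ma+B)$, and these die in $G/H$. So the surjection factors through $\pi_1(U_1)$ and defines a $G/H$-cover $X_H\to A_H$.

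The schemes $X'/H$ and $\phi^*X_H$ are normal and agree over $U$, so they are isomorphic. Hence the branch locus of $X_H$ is $[m]^{-1}Z_1$, whose stabilizer is the finite group $[m]^{-1}\Stab(Z_1)$.
\end{proof}

\subsection{Frobenius classes}\label{ssec:frob}
Let $X\to A$ be a $G$-cover over a number field $K$. Fix a prime $\ell$ and an isomorphism $\overline\Q_\ell\cong\C$. We work over $R=\mathcal O_{K,S}$, where $S$ is a finite set of places that we enlarge whenever convenient. We assume that $\ell\cdot\#G$ is invertible in $R$ and that $A$ extends to an abelian scheme $\cA$.

Let $\cX$ be the normalization of $\cA$ in $X$, let $\cD$ be the closure of $D$, and let $j:\cU\to\cA$ be the inclusion of its complement. By spreading out we may assume that $\cX$ is a $G$-torsor over $\cU$, and that every geometric fibre $\cX_{\bar v}\to\cA_{\bar v}$ is a normal integral $G$-cover with branch locus $\cD_{\bar v}$. If $\Stab(D)$ is killed by an integer $e\geq1$, we may assume the same of every $\Stab(\cD_{\bar v})$.

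For $a\in\cU(\F_v)$, let $\Fr_v(a)\subset G$ be the Frobenius class of the torsor at $a$. If $P\in A(K)$ reduces to $a$, we put $\Fr_v(P)=\Fr_v(a)$. In that case $P\notin D$, and $\Fr_v(P)$ meets the decomposition group of $P$.

An irreducible character $\chi$ of $G$ determines a lisse sheaf $\cF_\chi$ of weight zero on $\cU$, with trace function $a\mapsto\chi(\Fr_v(a))$. Its restriction to $\cU_{\bar v}$ is irreducible. If $\chi$ is faithful, this restriction does not extend to a lisse sheaf on any larger open subset of $\cA_{\bar v}$. Otherwise the torsor would extend too, and the extension would coincide with $\cX_{\bar v}$ over that subset by normality.

\section{The size of the reductions}\label{sec:size}

In this section and the next, $A$ is a non-zero abelian variety over $K$ and $\iota:\Z^r\to A(K)$ is a homomorphism, not necessarily injective. We let $\rho>0$ be a real number that is at most the exponent of $\iota(\Z^r)$. By Lemma \ref{lem:rho}(2), this setting is preserved on composing $\iota$ with a surjection onto a non-zero abelian variety.

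We use the following zero estimate, which is the case without multiplicities of \cite[Th\'eor\`eme 2.1]{Phi}.

\begin{theorem}\label{thm:zero}
Let $A\subset\mathbb P^l$ be a complex abelian variety of dimension $g$. There is a constant $c_0\geq1$ with the following property. Let $W\subset A(\C)$ be a finite set containing $0$. Suppose that a form of degree $d\geq1$ vanishes on the $g$-fold sum $W+\dots+W$, but not on all of $A$. Then there is an abelian subvariety $B\neq A$ such that the image of $W$ in $A/B$ has at most $c_0d^{\dim A/B}$ elements.
\end{theorem}

For $v\notin S$, let $\nu_v(N)$ be the cardinality of the image of $\iota(I_N)$ in $A(\F_v)$.

\begin{proposition}\label{prop:size}
There is a constant $c>0$ such that, for all large $N$, the number of places $v\notin S$ with $\nu_v(N)\leq cN^{\rho g}$ is $O(N^{\rho+2})$.
\end{proposition}
\begin{proof}
Embed $A$ in $\mathbb P^l_K$ so that the coordinates $X_0,\dots,X_g$ have no common zero on $A$. They define a finite surjective morphism $p:A\to\mathbb P^g$, which we may assume to extend over $R$. Put $d=\lfloor(N/g)^\rho/(2c_0)\rfloor$.

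We claim that no non-zero form of degree $d$ in $X_0,\dots,X_g$ vanishes on $\iota(I_N)$. Such a form does not vanish on $A$, so we may apply Theorem \ref{thm:zero} with $W=\iota(I_{\lfloor N/g\rfloor})$. The resulting $B$ is defined over $\overline K$. By Lemma \ref{lem:rho}(1), at least $\rho\dim A/B$ of the basis vectors of $\Z^r$ have linearly independent images in $A/B$. So the image of $W$ has at least $(N/g)^{\rho\dim A/B}>c_0d^{\dim A/B}$ elements. This is a contradiction.

Let $F_1,\dots,F_M$ be the monomials of degree $d$ in $X_0,\dots,X_g$, so that $M\asymp N^{\rho g}$. By the claim, there are points $P_1,\dots,P_M\in\iota(I_N)$ such that
\[
\Delta=\det\big(F_i(\mathbf x_j)\big)_{1\leq i,j\leq M}\neq0,
\]
where $\mathbf x_j$ is a vector of homogeneous coordinates for $p(P_j)$. The logarithmic height of $p(P_j)$ is $O(N^2)$. We may therefore take $\mathbf x_j$ to have entries in $\mathcal O_K$, with all conjugates of absolute value at most $e^{O(N^2)}$. Then
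\[
\log|N_{K/\Q}(\Delta)|\ll M\log M+MdN^2\ll MN^{\rho+2}.
\]

Modulo $v$, the columns that belong to points with the same reduction span a space of dimension at most one. So the matrix has rank at most $\nu_v(N)$ modulo $v$, and its Smith normal form over $\mathcal O_{K,v}$ shows that $v(\Delta)\geq M-\nu_v(N)$. Each place with $\nu_v(N)\leq M/2$ thus contributes at least $(M/2)\log2$ to $\log|N_{K/\Q}(\Delta)|$. There are $O(N^{\rho+2})$ such places.
\end{proof}

\section{Sums of Frobenius traces}\label{sec:sums}

Throughout this section we assume that
\begin{equation}\tag{$*$}
\text{every abelian subvariety of $A_{\overline K}$ is defined over $K$.}
\end{equation}
This condition passes to quotients of $A$. It holds as soon as all endomorphisms of $A_{\overline K}$ are defined over $K$, hence after a finite extension.

\subsection{Fourier coefficients}
We recall Schnell's generic vanishing theorem in the form that we need.

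\begin{theorem}[{\cite[Theorems 2.2 and 4.1, and \S7]{Sch}}]\label{thm:schnell}
Let $\cG$ be a constructible sheaf of complex vector spaces on a complex abelian variety $A$ of dimension $g$, and let $i\geq1$. For a character $\lambda:\pi_1(A)\to\C^*$, let $\C_\lambda$ be the corresponding local system. Then the set of $\lambda$ with $H^{g+i}(A,\cG\otimes\C_\lambda)\neq0$ is a finite union of sets of the form
\[
\{\lambda:\lambda=\lambda_0\text{ on }\pi_1(B)\},
\]
where $\lambda_0$ is a character and $B$ is an abelian subvariety with $\dim B\geq i$.
\end{theorem}

To match this with \cite{Sch}, note that $\cG[g]$ lies in perverse degrees $\leq0$. So the locus in question is a finite union of linear subvarieties of codimension at least $2i$. The linear subvariety displayed above has codimension $2\dim B$.

Now let $T$ be a separated scheme of finite type over $R$. Let $\cG$ be a constructible $\overline\Q_\ell$-sheaf on $\cA\times_RT$ that is pointwise pure of weight zero; its stalks are allowed to vanish. For $h\in T(\F_v)$, let $\cG_h$ be the corresponding sheaf on $\cA_v$, and let $t_h:A(\F_v)\to\C$ be its trace function. For a character $\psi$ of $A(\F_v)$, put
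\[
\widehat t_h(\psi)=\Avg_{a\in A(\F_v)}t_h(a)\overline{\psi(a)}.
\]
We call $h$ \emph{non-degenerate} if $H^{2g}(\cA_{\bar v},\cG_h\otimes\cL)=0$ for every lisse sheaf $\cL$ of rank one on $\cA_{\bar v}$.

\begin{proposition}\label{prop:fourier}
After enlarging $S$, there is a finite list $B_1,\dots,B_s$ of abelian subvarieties of $A$, possibly with repetitions, with the following property. Put $g_j=\dim A/B_j$. For every $v\notin S$ and every non-degenerate $h\in T(\F_v)$, there are characters $\psi_1,\dots,\psi_s$ of $A(\F_v)$ such that
\[
|\widehat t_h(\psi)|\ll\sum_{j\,:\ \psi=\psi_j\text{ on }B_j(\F_v)}q_v^{-\max(1,g_j)/2}
\]
for all $\psi$. The implied constant is independent of $v$, $h$ and $\psi$.
\end{proposition}
\begin{proof}
By noetherian induction, it suffices to treat some dense open subset of $T$ when $T$ is integral. If $T$ lies over a single place, we add that place to $S$. So we may assume that $T$ dominates $\Spec R$.

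After shrinking $T$, the sheaf $\cG$ is universally locally acyclic over $T$. This follows from \cite[Th. finitude, 2.13]{SGA45}, applied to the reduction of a torsion-free integral model of $\cG$. Fix a geometric generic point $\Spec\C\to T$, and let $\cG_\C$ be the resulting constructible sheaf on $A(\C)$. Let $\Xi_2,\dots,\Xi_s$ be the sets given by Theorem \ref{thm:schnell} for $\cG_\C$ and $1\leq i<g$, and let $B_2,\dots,B_s$ be the associated abelian subvarieties. Put $B_1=0$. By $(*)$ we may assume that each $B_j$ extends to an abelian subscheme $\mathcal B_j$ of $\cA$. Computing with a finite triangulation adapted to $\cG_\C$ shows that the Betti numbers of $\cG_\C\otimes\C_\lambda$ are bounded independently of $\lambda$.

Let $h\in T(\F_v)$, let $\widetilde T$ be the strict henselization of $T$ at $h$, and lift the geometric generic point to $\widetilde T$. The Lang isogeny attaches to $\psi$ a rank one lisse sheaf $\cL_\psi$ on $\cA_v$, with finite monodromy and trace function $\overline\psi$. Finite \'etale covers of $\cA_{\bar v}$ extend uniquely to $\cA_{\widetilde T}$ \cite[Tag 0A48]{Stacks}. So $\cL_\psi$ extends to $\cA_{\widetilde T}$, and its generic fibre defines a character $\lambda_\psi$ of $\pi_1(A(\C))$, multiplicative in $\psi$. Tensoring with a lisse sheaf preserves local acyclicity. Since $\cA_{\widetilde T}$ is proper over $\widetilde T$, it follows that
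\begin{equation}\label{eq:compare}
H^n(\cA_{\bar v},\cG_h\otimes\cL_\psi)\cong H^n(A(\C),\cG_\C\otimes\C_{\lambda_\psi})\quad\text{for all }n.
\end{equation}

Suppose that $\lambda_\psi$ and $\lambda_{\psi'}$ both lie in $\Xi_j$. The specialization map from the fundamental group of $B_{j,\C}$ to that of $\mathcal B_{j,\bar v}$ is surjective \cite[X.2.4]{SGA1}, so $\cL_{\psi/\psi'}$ is trivial on $\mathcal B_{j,\bar v}$. Its trace function is then constant on $B_j(\F_v)$, which means that $\psi=\psi'$ on $B_j(\F_v)$. For each $j\geq2$, choose $\psi_j$ with $\lambda_{\psi_j}\in\Xi_j$ if there is such a character. Take the remaining $\psi_j$ to be trivial.

Now let $h$ be non-degenerate, and let $\psi$ be arbitrary. Let $i\geq0$ be the least integer such that the groups \eqref{eq:compare} vanish for $n>g+i$. Then $i<g$. We have $\#A(\F_v)\asymp q_v^g$, so the trace formula and Deligne's theorem \cite[Th\'eor\`eme 3.3.1]{Del} give
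\[
|\widehat t_h(\psi)|\ll q_v^{-(g-i)/2}.
\]
If $i=0$, this is the term $j=1$ of the required bound. If $i\geq1$, then $\lambda_\psi\in\Xi_j$ for some $j$ with $\dim B_j\geq i$. For this $j$ we have $\psi=\psi_j$ on $B_j(\F_v)$ and $g-i\geq\max(1,g_j)$.
\end{proof}

\subsection{Sums over boxes}

\begin{lemma}\label{lem:complete}
Let $\phi:\Z^r\to H$ be a homomorphism to a finite abelian group, let $\omega$ be a unitary character of $\Z^r$, and let $J\subset I_N$ be a box, where $N\geq2$. Then
\[
\sum_{\psi\in\widehat H}\Big|\sum_{\bn\in J}\omega(\bn)\psi(\phi(\bn))\Big|\ll(N\log N)^r\frac{\#H}{\#\phi(I_N)},
\]
with an implied constant that depends only on $r$.
\end{lemma}
\begin{proof}
Put $Q=\#H/\#\phi(I_N)$. Identify the unitary characters of $\Z^r$ with points $\xi\in(\R/\Z)^r$, and let $\|\xi_i\|$ be the distance from $\xi_i$ to $0$. By orthogonality and \eqref{eq:box},
\[
\sum_{\psi\in\widehat H}\Big|\sum_{\bn\in I_N}\psi(\phi(\bn))\Big|^2\leq\#H\cdot\#I_N\cdot\#(I_{2N}\cap\ker\phi)\ll QN^{2r}.
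\]
If $\xi=\psi\circ\phi$ satisfies $\|\xi_i\|\leq1/(6rN)$ for all $i$, then the inner sum has real part at least $\#I_N/2$. So this happens for $O(Q)$ characters $\psi$.

Cut $(\R/\Z)^r$ into $(6rN)^r$ cubes of side $1/(6rN)$. By taking ratios of characters, we see that each cube contains $\omega\cdot(\psi\circ\phi)$ for $O(Q)$ characters $\psi$. The sum of a character $\xi$ over $J$ is $O(\prod_i\min(N,\|\xi_i\|^{-1}))$. The suprema of this bound over the cubes add up to $O((N\log N)^r)$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:sums}
Suppose that $\rho>2$, put $\gamma=(\rho-2)/(\rho+2)$, and let $\eps>0$. There is an $\eta>0$ such that, for $x$ large, all but $O(x^{1-\eta})$ of the places $v$ with $x<q_v\leq2x$ have the following property. For every non-degenerate $h\in T(\F_v)$, every $a\in A(\F_v)$, every integer $N$ with $x^{1/(\rho+2)}\leq N\leq x$, and every box $J\subset I_N$,
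\[
\sum_{\bn\in J}t_h(a+\iota(\bn))\ll N^rx^{-\gamma/2+\eps}.
\]
The implied constant is independent of $v$, $h$, $a$, $N$ and $J$.
\end{proposition}
\begin{proof}
Take $B_1,\dots,B_s$ from Proposition \ref{prop:fourier}. By Lang's theorem, $A(\F_v)/B_j(\F_v)=(A/B_j)(\F_v)$, and this group has order $\asymp q_v^{g_j}$. Let $\nu_{v,j}(N)$ be the cardinality of the image of $I_N$ in it.

Expand $t_h=\sum_\psi\widehat t_h(\psi)\psi$, and apply Lemma \ref{lem:complete} with $H=(A/B_j)(\F_v)$ and $\omega=\psi_j\circ\iota$ for each $j$. This gives
\begin{equation}\label{eq:completed}
\sum_{\bn\in J}t_h(a+\iota(\bn))\ll(N\log N)^r\Big(q_v^{-1/2}+\sum_{j\,:\ g_j\geq1}\frac{q_v^{g_j/2}}{\nu_{v,j}(N)}\Big).
\end{equation}

Let $\eta=\min(\eps,\gamma)/2$ and $N_0=\lfloor x^{(1-\eta)/(\rho+2)}\rfloor\leq N$. Apply Proposition \ref{prop:size} to each non-zero quotient $A/B_j$. Outside a set of $O(N_0^{\rho+2})=O(x^{1-\eta})$ places, we get $\nu_{v,j}(N)\geq\nu_{v,j}(N_0)\gg N_0^{\rho g_j}$ for all $j$. Since $\frac12-\frac\rho{\rho+2}=-\frac\gamma2$, we then have
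\[
\frac{q_v^{g_j/2}}{\nu_{v,j}(N)}\ll\big(x^{-\gamma/2+\eta}\big)^{g_j}\leq x^{-\gamma/2+\eps/2}\qquad(g_j\geq1).
\]
Insert this in \eqref{eq:completed}, and use $\gamma<1$ and $(\log N)^r\ll x^{\eps/2}$.
\end{proof}

\section{Sieving the Mordell--Weil group}\label{sec:sieve}

From now on $\rho>2$. We sieve a box of side about $N$ by the places of norm about
\[
x=N^\theta,\qquad\text{where}\quad\theta=\frac{2\rho(\rho+2)}{3\rho+2}.
\]
Since $1\leq\theta\leq\rho+2$, the integer $N$ lies in the range allowed by Proposition \ref{prop:sums}. A direct computation gives $\theta\gamma/2=\rho-\theta=2\delta<\theta-2$, that is,
\begin{equation}\label{eq:param}
x^{-\gamma/2}=\frac x{N^\rho}=N^{-2\delta}\qquad\text{and}\qquad\frac{N^2}x\leq N^{-2\delta}.
\end{equation}

\subsection{Correlations between two places}

\begin{proposition}\label{prop:variance}
Let $A$ and $\iota$ be as in Section \ref{sec:size}, and assume $(*)$. Let $X\to A$ be a $G$-cover whose branch locus has finite stabilizer, and let $\chi$ be a faithful irreducible character of $G$. For $P\in A(K)$, put $f_v(P)=\chi(\Fr_v(P))$ if this is defined, and $f_v(P)=0$ otherwise.

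Let $\eps>0$. For $N$ large, there is an exceptional set of $o(x/\log x)$ places with the following property. If $\cP$ is a set of at least $x/(2\log x)$ non-exceptional places with $x<q_v\leq2x$, then for all $P_0\in A(K)$,
\[
\sum_{\bn\in I_N}\Big|\Avg_{v\in\cP}f_v(P_0+\iota(\bn))\Big|^2\ll N^{r-\delta+\eps}.
\]
\end{proposition}
\begin{proof}
Take $T=\cA$. Let $\sigma,p_1:\cA\times T\to\cA$ be the addition map and the first projection, and let
\[
\cG=\sigma^*j_!\cF_\chi\otimes p_1^*j_!\cF_\chi^\vee.
\]
Its trace function is $t_h(a)=f_v(a+h)\overline{f_v(a)}$, where we regard $f_v$ as a function on $A(\F_v)$.

Let $e\geq1$ kill $\Stab(D)$. We claim that $h\in A(\F_v)$ is non-degenerate if $eh\neq0$. Let $\tau_h$ be translation by $h$. The group $H^{2g}(\cA_{\bar v},\cG_h\otimes\cL)$ is the space of coinvariants of $\tau_h^*\cF_\chi\otimes\cF_\chi^\vee\otimes\cL$ on $\cU_{\bar v}\cap(\cU_{\bar v}-h)$. If it is non-zero, then Schur's lemma gives $\cF_\chi\cong\tau_h^*\cF_\chi\otimes\cL$ on this open set. So $\cF_\chi$ extends to a lisse sheaf on $\cU_{\bar v}\cup(\cU_{\bar v}-h)$, and $\cU_{\bar v}-h\subset\cU_{\bar v}$ by \S\ref{ssec:frob}. As $h$ has finite order, it stabilizes $\cD_{\bar v}$. Thus $eh=0$, which proves the claim.

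The exceptional set is the one given by Proposition \ref{prop:sums} for $\cG$, with $\eps/\theta$ in place of $\eps$. Write $P_\bn=P_0+\iota(\bn)$. The sum to be estimated equals $\Avg_{v,w\in\cP}S_{v,w}$, where
\[
S_{v,w}=\sum_{\bn\in I_N}f_v(P_\bn)\overline{f_w(P_\bn)}.
\]
Fix $w$, and let $\Lambda_w$ be the kernel of $\Z^r\to A(\F_w)$. The function $f_w(P_\bn)$ is bounded, and it is constant on each of the $\nu_w(N)$ cosets of $\Lambda_w$ that meet $I_N$. By Cauchy--Schwarz over these cosets,
\begin{equation}\label{eq:vdc}
|S_{v,w}|^2\ll\nu_w(N)\sum_{\bh\in\Lambda_w\cap I_{2N}}|C_v(\bh)|,\qquad C_v(\bh)=\sum_{\bn\in I_N\cap(I_N-\bh)}f_v(P_{\bn+\bh})\overline{f_v(P_\bn)}.
\end{equation}
We average this inequality over $v\in\cP$, including $v=w$, and distinguish two kinds of $\bh$.

\begin{enumerate}
\item Suppose that $e\,\iota(\bh)=0$. These vectors form a lattice of rank at most $r-\rho g$, so there are $O(N^{r-\rho g})$ of them in $I_{2N}$. We use the trivial bounds $C_v(\bh)\ll N^r$ and $\nu_w(N)\ll x^g$. By \eqref{eq:param}, the contribution to \eqref{eq:vdc} is
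\[
\ll N^{2r}(x/N^\rho)^g\leq N^{2r-2\delta}.
\]
\item Suppose that $e\,\iota(\bh)\neq0$. This point has height $O(N^2)$, so it reduces to $0$ at $O(N^2)$ places. At every other $v\in\cP$, the reduction of $\iota(\bh)$ is non-degenerate, and Proposition \ref{prop:sums} applies to the box $I_N\cap(I_N-\bh)$. By \eqref{eq:param},
\[
\Avg_{v\in\cP}|C_v(\bh)|\ll N^r\Big(\frac{N^2\log x}x+x^{-\gamma/2+\eps/\theta}\Big)\ll N^{r-2\delta+\eps}.
\]
By \eqref{eq:box} we have $\nu_w(N)\cdot\#(\Lambda_w\cap I_{2N})\ll N^r$. So these vectors contribute $O(N^{2r-2\delta+\eps})$.
\end{enumerate}

Thus $\Avg_{v\in\cP}|S_{v,w}|^2\ll N^{2r-2\delta+\eps}$ for every $w\in\cP$. A second application of Cauchy--Schwarz completes the proof.
\end{proof}

\subsection{The sieve bound}

\begin{theorem}\label{thm:sieve}
In the situation of Theorem \ref{thm:local}(2), let $r=\rk\Omega$. For all integers $N\geq2$ and all $P_0\in\Omega$,
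\[
\#\big(E(\cC,2N^\theta)\cap(P_0+\Omega(N))\big)\ll N^{r-\delta+\eps}.
\]
\end{theorem}
\begin{proof}
We may assume that $N$ is large. Let $m=\#G$, $X'=[m]^*X$ and $\Omega'=[m]^{-1}\Omega\subset A(\overline K)$. For each non-trivial irreducible character $\chi$ of $G$, apply Lemma \ref{lem:descent} with $H=\ker\chi$. We obtain a quotient $\phi_\chi:A\to A_\chi$ and a cover $X_\chi\to A_\chi$, and $\chi$ is a faithful character of its group.

Choose a finite extension $K'/K$ over which $(*)$ holds, and over which the points of $\Omega'$, the covers $X_\chi$ and the isomorphisms $X'/\ker\chi\cong\phi_\chi^*X_\chi$ are defined. Choose $\iota:\Z^r\to\Omega'$ with image of finite index. By Lemma \ref{lem:rho}, this image has exponent $\rho$. The preimage of $P_0+\Omega(N)$ in $\Omega'$ is covered by $O(1)$ sets of the form $P_1+\iota(I_N)$ with $P_1\in\Omega'$. Writing $P_\bn=P_1+\iota(\bn)$, it therefore suffices to count the $\bn\in I_N$ with $mP_\bn\in E(\cC,2x)$.

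Let $f_{\chi,v}$ be the function of Proposition \ref{prop:variance} for $X_\chi$, composed with $\phi_\chi$. Let $b_v(P)$ be $1$ if $P$ reduces into $[m]^{-1}\cD$ at $v$, and $0$ otherwise. Then $b_v$ is the trace function of the constant sheaf on $[m]^{-1}\cD$. The support of this sheaf has fibres of dimension less than $g$, so the non-degeneracy condition holds, and Proposition \ref{prop:sums} applies with $T=\Spec R$.

Let $\cP$ be the set of places $v$ of $K'$ for which $q_v$ is a prime number in $(x,2x]$, and which are not exceptional for $b_v$ or for any of the $f_{\chi,v}$. By the prime ideal theorem, $\#\cP\sim x/\log x$.

Suppose that $mP_\bn\in E(\cC,2x)$, and let $v\in\cP$ satisfy $b_v(P_\bn)=0$. The place $v$ has residue degree one over $K$. So the Frobenius class of $P_\bn$ for $X'$ at $v$ equals that of $mP_\bn$ for $X$ at the place below $v$, and hence it differs from $\cC$. By orthogonality of characters,
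\[
1+\sum_{\chi\neq1}\overline{\chi(\cC)}f_{\chi,v}(P_\bn)=0.
\]
When $b_v(P_\bn)=1$, the left-hand side is still at most $\#G$ in absolute value. Averaging over $\cP$, we find that at least one of the quantities $\Avg_vb_v(P_\bn)$ and $|\Avg_vf_{\chi,v}(P_\bn)|$ exceeds a positive constant depending only on $G$. The number of such $\bn$ is therefore
\[
\ll\Avg_{v\in\cP}\sum_{\bn\in I_N}b_v(P_\bn)+\sum_{\chi\neq1}\sum_{\bn\in I_N}\Big|\Avg_{v\in\cP}f_{\chi,v}(P_\bn)\Big|^2.
\]
The first term is $O(N^{r-2\delta+\eps})$ by Proposition \ref{prop:sums} (with $\eps/\theta$) and \eqref{eq:param}. The second is $O(N^{r-\delta+\eps})$ by Proposition \ref{prop:variance}, applied to $A_\chi$ and $\phi_\chi\circ\iota$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
For (2), given a large $x$, let $N=\lfloor(x/2)^{1/\theta}\rfloor$. The set $E(\cC,x)$ is periodic and is contained in $E(\cC,2N^\theta)$. Averaging Theorem \ref{thm:sieve} over $P_0$ modulo a period shows that its density is $O(N^{-\delta+\eps})$. Since $\delta/\theta=\gamma/4$, this is the required bound.

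For (1), let $\chi\neq1$ be an irreducible character of $G$. The cover $X/\ker\chi$ is ramified. By \S\ref{ssec:frob}, applied to this cover, the irreducible sheaf $\cF_\chi$ does not extend to a lisse sheaf on $\cA_{\bar v}$ once $S$ is large enough. So $j_!\cF_\chi$ satisfies the non-degeneracy condition, as does the constant sheaf on $\cD$.

Choose $\iota:\Z^r\to\Omega$ with image of finite index. Apply Proposition \ref{prop:sums} to these sheaves, with $T=\Spec R$ and $J=I_N$ for $N=\lfloor x\rfloor$, and average over $a\in\Omega_v$. Letting $x$ run through the powers of $2$, we find that all their trace functions have mean $O(q_v^{-\gamma/2+\eps})$ on $\Omega_v$, for $v$ outside a set of density zero. The result follows because the indicator function of $\cC$ is $\frac{\#\cC}{\#G}\sum_\chi\overline{\chi(\cC)}\chi$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

Let $\Omega\subset A(k)$ have rank $r$ and exponent $\rho>2$.

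\begin{definition}
A set $\Sigma\subset\Omega$ is \emph{sparse} if there are periodic sets $E_N\supset\Sigma$, for $N\geq2$, such that for every $\eps>0$,
\[
\#\big(E_N\cap(P_0+\Omega(N))\big)\ll N^{r-\delta+\eps}\quad\text{uniformly in }P_0\in\Omega.
\]
\end{definition}

This notion does not depend on the norm. It is preserved by subsets, by finite unions, and by images under surjective homomorphisms with finite kernel between groups of the same exponent. A sparse set satisfies both conclusions of Theorem \ref{thm:points}. For the first, take $P_0=0$. For the second, average over $P_0$ to see that the density of $E_N$ tends to zero.

\subsection{Galois covers over finitely generated fields}
We use the following specialization result. It is established in the proof of \cite[Lemma 7.3]{CDJLZ}, on the basis of theorems of Masser, Serre and Noot.

\begin{lemma}\label{lem:special}
Let $V$ be a smooth variety over a number field, with function field $k$. Let $\cA\to V$ be an abelian scheme with generic fibre $A$, and let $\Omega\subset\cA(V)$ be a Zariski-dense subgroup. There is a closed point $s\in V$ such that $\End_k(A)\to\End_{k(s)}(\cA_s)$ is bijective and specialization at $s$ is injective on $\End_k(A)\cdot\Omega$.
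\end{lemma}

Given a $G$-cover of $A$, call $P\in\Omega$ \emph{good} if it lies outside the branch locus and its decomposition group contains $G_0$.

\begin{theorem}\label{thm:galois}
For every $G$-cover $X\to A$ over $k$, the points of $\Omega$ that are not good form a sparse set.
\end{theorem}
\begin{proof}
A finite extension of $k$ can only shrink decomposition groups, and it does not change $\rho$. We may therefore assume that the \'etale cover $A'=X/G_0\to A$ is an isogeny of abelian varieties, and that the full preimage $\Omega'$ of $\Omega$ lies in $A'(k)$. The group $\Omega'$ has exponent $\rho$. The cover $X\to A'$ is a (PB) $G_0$-cover, and a good point for it maps to a good point for $X\to A$. So we may assume that $G_0=G$.

Suppose first that $k$ is a number field. Let $E_N$ be the union of the sets $E(\cC,2N^\theta)$ over all conjugacy classes $\cC$. If $P\notin E_N$, then $P$ is not a branch point, and its decomposition group meets every conjugacy class. By Jordan's theorem this group is $G$, so $P$ is good. Theorem \ref{thm:sieve} now gives the result.

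In general, write $k$ as the function field of a smooth variety $V$ over a number field. After shrinking $V$, we may assume that $A$ extends to an abelian scheme $\cA$, that $\Omega\subset\cA(V)$, and that the normalization $\cX$ of $\cA$ in $X$ is a (PB) $G$-cover in every fibre \cite[Lemma 4.11]{CDJLZ}. Choose $s$ as in Lemma \ref{lem:special}. Then $\Omega$ maps isomorphically onto its specialization $\Omega_s$. For each endomorphism $\phi$, specialization preserves both $\rk\phi(\Omega)$ and $\dim\phi(A)$. Hence $\rho(\Omega_s)=\rho$ by Lemma \ref{lem:rho}(3).

It remains to check that $P\in\Omega$ is good whenever $P_s$ is good for $\cX_s\to\cA_s$. In that case $P^*\cX$ is a $G$-torsor over a neighbourhood of $s$, and its fibre at $s$ is connected. This torsor is therefore connected. Being normal, it is irreducible, so its generic fibre $X_P$ is connected. Thus $P$ is good, and the theorem follows from the case of the number field $k(s)$.
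\end{proof}

\subsection{Main results}

\begin{proof}[Proof of Theorems \ref{thm:points} and \ref{thm:integral}]
We show that $\Sigma$ is sparse, and we may do so for a single cover $\pi:Y\to A$. If the normal variety $Y$ is not geometrically integral, then $Y(k)$ is empty and $\pi$ has a non-trivial \'etale subcover, so there is nothing to prove. Otherwise, there are a finite extension $k'/k$, a $G$-cover $X\to A_{k'}$ and a subgroup $H\subset G$ such that $Y_{k'}=X/H$.

Let $P\in\Omega$ be good for $X$. The fibre $Y_P$ is \'etale over $k$. Its geometric points can be identified with $G/H$, on which $\operatorname{Gal}(\overline k/k')$ acts through a subgroup containing $G_0$.

If $\pi$ is ramified, then $G_0\not\subset H$. Being normal, $G_0$ has no fixed point on $G/H$, so $Y_P(k)=\emptyset$. If $\pi$ has no non-trivial \'etale subcover, then neither has $\pi_{k'}$ \cite[Lemma 4.4]{CDJLZ}, so $G_0H=G$. Then $G_0$ is transitive on $G/H$, and $Y_P$ is integral. In both cases $\Sigma$ contains no good point, and Theorem \ref{thm:galois} applies.
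\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:potential}]
After a finite extension, $A$ is isogenous to a product of geometrically simple abelian varieties $A_i$. Over any finitely generated extension $L$ of this field, a quotient $A'$ of $A_L$ is isogenous to a product of some of the $A_i$, and the image of $A(L)$ has finite index in $A'(L)$. Hence
\[
\rho(A(L))=\min_i\frac{\rk A_i(L)}{\dim A_i}.
\]
Each group $A_i(\overline k)$ has infinite rank \cite[Theorem 10.1]{FreyJarden}. So a suitable finite extension $k'$ makes this minimum as large as we wish, for all $L\supset k'$ at once. Since $\delta\to\infty$ as $\rho\to\infty$, the corollary follows from Theorems \ref{thm:points} and \ref{thm:integral}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fields}]
For a Galois extension $F/k$ with group $G$, let $n_F$ be the number of good points $P\in\Omega(N)$ with $X_P\cong\Spec F$. By Theorem \ref{thm:galois}, $\sum_Fn_F\gg N^r$ for $N$ large.

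The product $X\times X\to A\times A$ is a (PB) $(G\times G)$-cover, and $\Omega\times\Omega$ has exponent $\rho$ by Lemma \ref{lem:rho}(4). If two good points $P$ and $Q$ give the same field, then the decomposition group of $(P,Q)$ has order $\#G$, so $(P,Q)$ is not good. Theorem \ref{thm:galois} therefore gives $\sum_Fn_F^2\ll N^{2r-\delta+\eps}$. By Cauchy--Schwarz, $n_F\neq0$ for $\gg N^{\delta-\eps}$ fields $F$.
\end{proof}

\begin{thebibliography}{CDJLZ22}

\bibitem[BSFP22]{BSFP}
L.~Bary-Soroker, A.~Fehm, and S.~Petersen.
Ramified covers of abelian varieties over torsion fields.
arXiv:2206.01582.

\bibitem[Coh81]{Coh}
S.~D. Cohen.
The distribution of Galois groups and Hilbert's irreducibility theorem.
{\em Proc. London Math. Soc. (3)}, 43:227--250, 1981.

\bibitem[CDJLZ22]{CDJLZ}
P.~Corvaja, J.~L. Demeio, A.~Javanpeykar, D.~Lombardo, and U.~Zannier.
On the distribution of rational points on ramified covers of abelian varieties.
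{\em Compos. Math.}, 158:2109--2155, 2022. arXiv:2011.12840.

\bibitem[Del77]{SGA45}
P.~Deligne.
{\em Cohomologie \'etale (SGA $4\frac12$)}.
Lecture Notes in Math. 569. Springer, 1977.

\bibitem[Del80]{Del}
P.~Deligne.
La conjecture de Weil. II.
{\em Publ. Math. IH\'ES}, 52:137--252, 1980.

\bibitem[Fal94]{Fal}
G.~Faltings.
The general case of S. Lang's conjecture.
In {\em Barsotti Symposium in Algebraic Geometry}, pages 175--182. Academic Press, 1994.

\bibitem[FJ25]{FehmJav}
A.~Fehm and A.~Javanpeykar.
Hilbert properties of varieties.
arXiv:2511.18431.

\bibitem[FFK21]{FFK}
A.~Forey, J.~Fres\'an, and E.~Kowalski.
Arithmetic Fourier transforms over finite fields: generic vanishing, convolution, and equidistribution.
arXiv:2109.11961.

\bibitem[FJ74]{FreyJarden}
G.~Frey and M.~Jarden.
Approximation theory and the rank of abelian varieties over large algebraic fields.
{\em Proc. London Math. Soc. (3)}, 28:112--128, 1974.

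\bibitem[Gao25]{Gao}
G.~Gao.
A complete proof of the geometric Bombieri--Lang conjecture for ramified covers of abelian varieties.
arXiv:2511.17010.

\bibitem[Gro71]{SGA1}
A.~Grothendieck.
{\em Rev\^etements \'etales et groupe fondamental (SGA 1)}.
Lecture Notes in Math. 224. Springer, 1971.

\bibitem[GM86]{GM}
R.~Gupta and M.~R. Murty.
Primitive points on elliptic curves.
{\em Compos. Math.}, 58:13--44, 1986.

\bibitem[HB02]{HB02}
D.~R. Heath-Brown.
The density of rational points on curves and surfaces.
{\em Ann. of Math. (2)}, 155:553--595, 2002.

\bibitem[HBP11]{HBP}
D.~R. Heath-Brown and L.~B. Pierce.
Counting rational points on smooth cyclic covers.
arXiv:1109.1455.

\bibitem[Jav25]{Jav}
A.~Javanpeykar.
Hilbert irreducibility for abelian varieties over function fields of characteristic zero.
arXiv:2507.21468.

\bibitem[KS00]{KS}
D.~R. Kohel and I.~E. Shparlinski.
On exponential sums and group generators for elliptic curves over finite fields.
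In {\em Algorithmic Number Theory (ANTS-IV)}, Lecture Notes in Comput. Sci. 1838, pages 395--404. Springer, 2000.

\bibitem[Kow06]{Kow}
E.~Kowalski.
The principle of the large sieve.
arXiv:math/0610021.

\bibitem[MW81]{MW}
D.~W. Masser and G.~W\"ustholz.
Zero estimates on group varieties I.
{\em Invent. Math.}, 64:489--516, 1981.

\bibitem[Mat82]{Mat}
C.~R. Matthews.
Counting points modulo $p$ for some finitely generated subgroups of algebraic groups.
{\em Bull. London Math. Soc.}, 14:149--154, 1982.

\bibitem[Phi86]{Phi}
P.~Philippon.
Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs.
{\em Bull. Soc. Math. France}, 114:355--383, 1986.

\bibitem[Sch15]{Sch}
C.~Schnell.
Holonomic D-modules on abelian varieties.
{\em Publ. Math. IH\'ES}, 121:1--55, 2015. arXiv:1307.1937.

\bibitem[Ser08]{Ser}
J.-P. Serre.
{\em Topics in Galois theory}.
A K Peters, second edition, 2008.

\bibitem[Sta]{Stacks}
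The Stacks project authors.
The Stacks project.
\url{https://stacks.math.columbia.edu}.

\bibitem[Tur26]{Tur}
G.~C. Turcas.
On Serre's uniformity question and the Bombieri--Lang conjecture.
arXiv:2612.13015.

\bibitem[XY23]{XY}
J.~Xie and X.~Yuan.
The geometric Bombieri--Lang conjecture for ramified covers of abelian varieties.
arXiv:2308.08117.

\bibitem[Zan10]{Zan}
U.~Zannier.
Hilbert irreducibility above algebraic groups.
{\em Duke Math. J.}, 153:397--425, 2010.

\end{thebibliography}
\end{document}
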